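\documentclass{amsart}

\usepackage{amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand\P{\mathbb{P}}
\newcommand\A{\mathbb{A}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\renewcommand\O{\mathcal{O}}
\newcommand\E{\mathcal{E}}
\newcommand\V{\mathcal{V}}
\newcommand\kbar{\overline{k}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Tr}{Tr}

\title[Potential density on conic bundles]{Potential density of rational points on conic bundles with eight singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

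\begin{document}

\begin{abstract}
We prove that, over any field of characteristic zero, the rational points are potentially dense on every conic bundle over a rational or elliptic ruled surface whose discriminant has degree at most $8$ on the rulings. In particular, this holds for every conic bundle over $\P^2$ with discriminant of degree at most $9$. No generality assumption is needed, and the result covers complete families of birationally rigid conic bundles. If the ground field is a number field and the base is rational, then the points over a suitable finite extension are dense in the complex analytic topology. The proof uses curves of genus $1$ that are parametrized by a smooth intersection of four quadrics in $\P^8$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

All fields in this paper have characteristic zero. A conic bundle over a smooth, projective, geometrically integral variety $Z$ over a field $k$ is a geometrically integral variety $X$ with a morphism $X \to Z$ whose generic fiber is a smooth conic. This conic determines a class $\alpha \in \Br k(Z)$. If $Z=\P^1$, then we call the closed points at which $\alpha$ has a nonzero residue the {\em poles} of $\alpha$. We write $r$ for the sum of their degrees and call it the {\em number of singular fibers}. It is the number of singular geometric fibers of a relatively minimal smooth model, whose canonical class has self-intersection $8-r$. If $Z$ is a surface, then the {\em discriminant} $\Delta$ is the union of the curves on $Z_{\kbar}$ along which $\alpha$ has a nonzero residue. For a flat family of plane conics, $\Delta$ is contained in the usual discriminant curve.

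The rational points on a variety $X$ over $k$ are potentially dense if $X(\ell)$ is Zariski dense for some finite extension $\ell$ of $k$. This holds for geometrically unirational varieties, and Campana's conjectures \cite{campana} predict it for all rationally connected varieties over number fields. By work of Harris and Tschinkel \cite{HT} and of Bogomolov and Tschinkel \cite{BT}, it is known for all smooth Fano threefolds other than sextic double solids, for which Cheltsov and Tschinkel \cite{CT} recently gave examples. The following question is open for conic bundles.

\begin{question}\label{Q:main}
Are the rational points potentially dense on every conic bundle over a rational surface?
\end{question}

Suppose that $Z$ is ruled over a curve $B$, and let $L$ be a ruling. The generic fiber of $X \to B$ over $\kbar(B)$ is then a conic bundle over $\P^1$ with $r=\Delta\cdot L$ singular fibers. Koll\'ar and Mella \cite[Corollary~8]{KM}, completing work of Segre, Iskovskikh, and Manin, proved that a smooth conic bundle surface with $r \leq 7$ and a rational point is unirational. Over $\kbar$, this gives unirationality of $X$ when $B$ is rational and $\Delta \cdot L \leq 7$, and also when $Z=\P^2$ and $\deg \Delta \leq 8$ (see \cite{mella} and \cite[Section~14.3]{prokhorov}).

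The case $r=8$ is the first one outside the range of del Pezzo surfaces, and it is singled out as an open case in \cite[Section~1]{KM}. To our knowledge, all results beyond the bounds above concern special conic bundles. Mestre \cite{mestre} constructed unirational parametrizations for $r=8$ when the residues of $\alpha$ are constant. Casarotti, Gammelgaard, and Massarenti \cite{CGM} divide the surfaces with $r=8$ into four families. Over infinite perfect $C_1$-fields, they find a Zariski dense set of unirational members in each family, and an open set of them in one of the three special families. Special unirational conic bundles with discriminant of arbitrarily large degree can be found in \cite{MM}.

We answer Question \ref{Q:main} for all conic bundles with $r=8$.

\begin{theorem}\label{ruled}
Let $Z$ be a smooth, projective, geometrically integral surface over a field $k$ of characteristic zero. Suppose that $Z$ has a morphism onto a smooth curve $B$ of genus at most $1$ whose general geometric fiber $L$ is isomorphic to $\P^1$. Let $X\to Z$ be a conic bundle whose discriminant satisfies $\Delta \cdot L \leq 8$. Then the following statements hold.
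\begin{enumerate}
\item The rational points on $X$ are potentially dense.
\item If $k$ is a number field and $B$ has genus $0$, then there is a finite extension $\ell$ of $k$ such that, for every embedding of $\ell$ in $\CC$, the set $X(\ell)$ is dense in $X(\CC)$ in the analytic topology.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{plane}
Both conclusions of Theorem \ref{ruled} hold for every conic bundle over $\P^2$ whose discriminant has degree at most $9$.
\end{theorem}

Theorem \ref{ruled} puts no restriction on the singularities or the genus of $\Delta$. Since $(4K_Z+\Delta)\cdot L = r-8$, the value $r=8$ is the smallest one for which Sarkisov's criterion for birational rigidity can apply (see Example \ref{ex:rigid}). Over a number field, the hypothesis on the genus of $B$ is necessary by Faltings' theorem.

We deduce potential density from a statement about sections, in which the genus of $B$ is arbitrary.

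\begin{theorem}\label{sections}
Let $B$ be a smooth, projective, geometrically integral curve over a field $k$ of characteristic zero. Let $S \to \P^1$ be a conic bundle over $k(B)$ that has at most eight singular fibers over $\kbar(B)$. Then there is a finite extension $\ell$ of $k$ such that $S(\ell(B))$ is Zariski dense in $S$.
\end{theorem}

By Tsen's theorem, the set $S(\kbar(B))$ is dense for any number of singular fibers. The content of Theorem \ref{sections} is that one finite extension of the constant field suffices. We do not prove that these varieties are unirational, and our method does not extend to $r\geq 9$ (see Remark \ref{nine}). Thus Question \ref{Q:main} remains open in general.

The proof runs as follows. In Section \ref{S:family} we consider the curves $E\colon y^2=R(t)$, with $R$ monic of degree $4$, on which the residues of $\alpha$ become trivial. For $r=8$, they are parametrized by a Fano fourfold $V$. We do not require the map $E \to \P^1$ to lift to $S$. Nevertheless, we show in Section~\ref{S:residual} that the points of $E$ generated by its two points at infinity lie over fibers of $S$ that have a rational point. One point of $V$ therefore yields infinitely many such fibers, provided that the difference of the points at infinity has infinite order. We find such a point over $\kbar(B)$ in Section~\ref{S:functionfield}, and we prove the three theorems in Section~\ref{proofs}.

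Several of these ingredients have precedents. Propagating points along a nontorsion section of an elliptic fibration is the method of \cite{BT,HT}. For $r=7$, Koll\'ar and Mella \cite{KM} use the group law on a pencil of curves $y^2=R(t)$ that lie on the surface. The idea of finding auxiliary curves on a threefold conic bundle by showing that their parameter space over $\kbar(B)$ is rationally connected appears in \cite{mella}, where it is applied to rational curves.

\section{A family of curves of genus one}\label{S:family}

In this section and the next, $F$ is a field of characteristic zero and $t$ is a coordinate on $\P^1_F$. Let $P \in F[t]$ be a separable monic polynomial, set $A = F[t]/(P)$, and let $\theta \in A$ be the class of $t$. For $\delta \in A^*$ we set
$$
\alpha_{P,\delta} = \Cor_{A(t)/F(t)} (t-\theta,\delta) \in \Br F(t),
$$
where $A(t) = A\otimes_F F(t)$ and the parentheses denote a quaternion class. If a class $\alpha \in \Br F(t)$ has no pole at $\tau \in \P^1(F)$, then we write $\alpha(\tau) \in \Br F$ for its value there. For $\tau \in F$ with $P(\tau)\neq 0$ we have
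\begin{equation}\label{value}
\alpha_{P,\delta}(\tau) = \Cor_{A/F}(\tau-\theta,\delta).
\end{equation}
The following lemma is a standard consequence of Faddeev's exact sequence. For that sequence, and for residues and corestriction, see \cite[Chapter~1]{CTS}.

\begin{lemma}\label{faddeev}
Let $\alpha \in \Br F(t)$ be a class with $2\alpha=0$ whose poles are among the zeros of $P$, and suppose $\alpha(\infty)=0$. Then there is an element $\delta \in A^*$ such that $\alpha = \alpha_{P,\delta}$ and $N_{A/F}(\delta)$ is a square in $F$.
\end{lemma}
\begin{proof}
The algebra $A$ is the product of the residue fields of the zeros of $P$, so the residues of $\alpha$ at these points are represented by an element $\delta \in A^*$. The classes $\alpha$ and $\alpha_{P,\delta}$ have the same residue at every closed point of $\A^1$, so their difference $\gamma$ lies in $\Br F$. The projection formula gives
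$$
\alpha = \gamma + \big(t, N_{A/F}(\delta)\big) + \Cor_{A(t)/F(t)}(1-\theta/t,\delta).
$$
The last term has no pole at $\infty$ and takes the value $0$ there. Taking residues at $\infty$ shows that $N_{A/F}(\delta)$ is a square. Evaluating at $\infty$ then gives $\gamma=0$.
\end{proof}

We call a monic polynomial $R \in F[t]$ of degree $4$ {\em adapted} to $(P,\delta)$ if there is an element $\phi \in A$ with
\begin{equation}\label{adapted}
R(\theta) = \delta \phi^2 .
\end{equation}
For the rest of this section, assume $\deg P = 8$. For $j \geq 0$ we define a quadratic form on the $F$-vector space $A$ by
$$
q_j(\phi) = \Tr_{A/F}\left( \frac{\delta\,\theta^j \phi^2}{P'(\theta)}\right).
$$
Let $V = V_{P,\delta}$ be the subscheme of $\P(A \oplus F) \cong \P^8$, with coordinates $(\phi:v)$, given by
\begin{equation}\label{Veq}
q_0(\phi)=q_1(\phi)=q_2(\phi)=0, \qquad q_3(\phi) = v^2 .
\end{equation}
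For $\phi \in A$, let $R_\phi \in F[t]$ be the unique polynomial of degree at most $7$ with $R_\phi(\theta) = \delta\phi^2$.

\begin{lemma}\label{param}
The polynomial $R_\phi$ is monic of degree $4$ if and only if $(\phi:1)$ lies on $V$. If $F$ is algebraically closed, then every monic polynomial of degree $4$ equals $R_\phi$ for some $(\phi:1) \in V(F)$.
\end{lemma}
\begin{proof}
Let $\theta_1,\ldots,\theta_8 \in \overline{F}$ be the roots of $P$. Expanding the partial fraction decomposition of $R_\phi/P$ at infinity, we find
$$
\frac{R_\phi(t)}{P(t)} = \sum_{i=1}^8 \frac{R_\phi(\theta_i)}{P'(\theta_i)(t-\theta_i)} = \sum_{j\geq 0} q_j(\phi)\, t^{-j-1}.
$$
The polynomial $R_\phi$ is monic of degree $4$ exactly when this series has leading term $t^{-4}$. This proves the first statement. If $F$ is algebraically closed, then every element of $A\cong F^8$ is a square, so \eqref{adapted} has a solution for every $R$.
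\end{proof}

\begin{prop}\label{fano}
The scheme $V$ is a smooth, geometrically integral Fano variety of dimension $4$.
\end{prop}
\begin{proof}
We may assume that $F$ is algebraically closed. Let $\phi_i$ and $\delta_i$ be the components of $\phi$ and $\delta$ at $\theta_i$, and set $c_i = \delta_i/P'(\theta_i) \neq 0$. Consider the nine vectors
$$
e_i = (1,\theta_i,\theta_i^2,\theta_i^3) \quad (1\leq i \leq 8) \qquad \mbox{and} \qquad e_9 = (0,0,0,1).
$$
Any four of them are linearly independent, as their determinant is, up to sign, a Vandermonde determinant of size $4$ or $3$. The equations \eqref{Veq} read
$$
\sum_{i=1}^8 c_i \phi_i^2 e_i - v^2 e_9 = 0,
$$
so at every point of $V$ at least five of the nine coordinates are nonzero. The columns of the Jacobian matrix are $2c_i\phi_ie_i$ and $-2ve_9$, so this matrix has rank $4$ everywhere on $V$. Hence $V$ is a smooth complete intersection of dimension $4$, and in particular it is connected. By adjunction, its canonical sheaf is $\O_V(4\cdot 2-9) = \O_V(-1)$.
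\end{proof}

\begin{remark}\label{nine}
For a polynomial $P$ of degree $r \geq 5$, the same construction gives a smooth intersection of $r-4$ quadrics in $\P^r$, with canonical sheaf $\O(r-9)$. For $r \geq 9$ this variety is not rationally connected, so the argument of Section \ref{S:functionfield} does not apply to it.
\end{remark}

\section{Residual points}\label{S:residual}

Let $R \in F[t]$ be a separable monic polynomial of degree $4$, and let $E_R$ be the smooth projective curve of genus $1$ given by $y^2 = R(t)$. It has two points above $t=\infty$, both defined over $F$. We denote them by $O$ and $Q$, with $y/t^2$ taking the value $1$ at $O$ and $-1$ at $Q$. We view $E_R$ as an elliptic curve with origin $O$. For every integer $n$ with $nQ \notin \{O,Q\}$, we set
$$
\tau_n = t(nQ) \in F.
$$
In this section the degree of $P$ is arbitrary.

\begin{prop}\label{residual}
Suppose that $N_{A/F}(\delta)$ is a square and that $R$ is adapted to $(P,\delta)$. Then we have $\alpha_{P,\delta}(\tau_n)=0$ for every integer $n$ with $nQ \notin \{O,Q\}$ and $P(\tau_n)\neq 0$.
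\end{prop}
\begin{proof}
There is a function $f \in F(E_R)$ with divisor
$$
(nQ) + (n-1)(O) - n(Q).
$$
It is regular on the smooth affine curve $y^2=R(t)$, so we have $f = g+hy$ with $g,h \in F[t]$. The divisor of its norm $g^2-Rh^2$ is the push-forward to $\P^1$ of the divisor of $f$, which is $(\tau_n)-(\infty)$. Hence there is a constant $u \in F^*$ with
\begin{equation}\label{pell}
g(t)^2 - R(t)h(t)^2 = u\,(\tau_n - t).
\end{equation}
Substituting $t=\theta$ and using \eqref{adapted}, we obtain
$$
u\,(\tau_n-\theta) = g(\theta)^2 - \delta\big(\phi\, h(\theta)\big)^2 .
$$
The left-hand side is a unit of $A$, and the right-hand side is a norm from $A[\sqrt{\delta}]$. Therefore, we have $(\tau_n-\theta,\delta) = (u,\delta)$ in $\Br A$. From \eqref{value} and the projection formula we get
$$
\alpha_{P,\delta}(\tau_n) = \Cor_{A/F}(u,\delta) = \big(u, N_{A/F}(\delta)\big) = 0 ,
$$
as claimed.
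\end{proof}

\begin{cor}\label{criterion}
Let $S \to \P^1$ be a conic bundle over $F$ with class $\alpha_{P,\delta}$, where $N_{A/F}(\delta)$ is a square. Suppose that there is a separable polynomial $R$, adapted to $(P,\delta)$, for which $Q$ has infinite order on $E_R$. Then for all but finitely many $n$, the fiber of $S$ above $\tau_n$ is a smooth conic with an $F$-point. In particular, $S(F)$ is Zariski dense in $S$.
\end{cor}
\begin{proof}
For all but finitely many $\tau \in F$, the fiber above $\tau$ is a smooth conic with class $\alpha_{P,\delta}(\tau)$. The points $nQ$ are distinct and $t$ has degree $2$ on $E_R$, so each value occurs at most twice among the $\tau_n$. The first statement now follows from Proposition \ref{residual}. Thus infinitely many fibers are isomorphic to $\P^1_F$, which implies the second.
\end{proof}

\begin{remark}
The point $nQ$ is the only point where the curve $g+hy=0$ meets the affine part of $E_R$. For $R = t^4+r_2t^2+r_1t+r_0$ with $r_1 \neq 0$ and for $n=2$, this curve is the parabola $y = t^2+\frac{1}{2}r_2$, and we find $\tau_2 = (r_2^2-4r_0)/(4r_1)$. This classical construction gives the explicit formulas for conic bundles of type G in \cite{KM}. For general $n$, identities of the form \eqref{pell} belong to Abel's theory of the continued fraction of $\sqrt{R}$ (see \cite{AR}).
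\end{remark}

\section{Points of infinite order over a function field}\label{S:functionfield}

We will use the following theorem of Koll\'ar, Miyaoka, and Mori (see \cite[Theorem~2.13]{KMMone} or \cite[Theorem~IV.6.10]{kollar}).

\begin{theorem}\label{KMM}
Let $B$ be a smooth, projective, connected curve over an algebraically closed field of characteristic zero. Let $Y$ be a smooth, projective, connected variety with a morphism $Y \to B$ that has a section. Suppose that $b_1,\ldots,b_m$ are distinct points of $B$ whose fibers are smooth and rationally connected, and choose a point $y_i$ above each $b_i$. Then there is a section that passes through $y_1,\ldots,y_m$.
\end{theorem}

We will prescribe the two polynomials
$$
R_1 = t^4-18t^2-40t-27 \qquad \mbox{and} \qquad R_2 = t^4+1 .
$$
On the elliptic curve $w^2=x^3-2$, the function $t = (w+5)/(x-3)$ has degree $2$, with poles at the origin and at $(3,5)$. It satisfies
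$$
x^2+(3-t^2)x+3t^2+10t+9=0,
$$
and the discriminant of this quadratic equation in $x$ is $R_1$. The point $(3,5)$ has infinite order by the Nagell--Lutz theorem, because its double has $x$-coordinate $129/100$. Hence $R_1$ is separable and $Q$ has infinite order on $E_{R_1}$. On $E_{R_2}$, the function $t^2+y$ has divisor $2(Q)-2(O)$, so there $Q$ has order $2$.

\begin{prop}\label{exists}
Let $B$ be a smooth, projective, connected curve over an algebraically closed field $k$ of characteristic zero, and set $F=k(B)$. Let $P \in F[t]$ be separable and monic of degree $8$, and let $\delta \in A^*$. Then there are a polynomial $R \in F[t]$, adapted to $(P,\delta)$, and points $b_1,b_2 \in B(k)$, such that for $i=1,2$ the coefficients of $R$ are regular at $b_i$ and $R$ specializes there to $R_i$. Any such $R$ is separable, and $Q$ has infinite order on $E_R$.
\end{prop}
\begin{proof}
Choose a nonempty affine open subset $U \subset B$ such that $P$ has coefficients in $\O(U)$, its discriminant is invertible on $U$, and $\delta$ is a unit of $\O(U)[t]/(P)$. The equations \eqref{Veq} define a closed subscheme $\V \subset \P^8_U$. Its fiber above a point $b\in U(k)$ is the variety associated to the specializations of $P$ and $\delta$ at $b$. By Proposition \ref{fano} and the Jacobian criterion, the morphism $\V \to U$ is smooth with Fano fibers. These fibers are rationally connected by \cite{campanafano,KMMtwo}. By resolution of singularities, we may extend $\V$ to a smooth projective variety $Y$ over $B$.

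The generic fiber $V$ is given by four quadratic forms in nine variables. Since $9 > 4\cdot 2$, it has an $F$-point by the theorem of Tsen and Lang \cite{lang}. Thus $Y \to B$ has a section.

Choose distinct points $b_1,b_2 \in U(k)$. By Lemma \ref{param}, the fiber above $b_i$ contains a point $y_i$ with $v \neq 0$ whose associated polynomial is $R_i$. By Theorem \ref{KMM}, there is a section through $y_1$ and $y_2$. It corresponds to a point $(\phi:1) \in V(F)$ with $\phi$ regular at $b_1$ and $b_2$. By Lemma \ref{param} again, $R=R_\phi$ is adapted to $(P,\delta)$, and it specializes to $R_i$ at $b_i$.

Finally, $R$ is separable because $R_1$ is. The elliptic curve $E_R$ has good reduction $E_{R_1}$ at $b_1$, and the reduction of $Q$ has infinite order, so the same holds for $Q$.
\end{proof}

The point $b_2$ is only needed for density in the analytic topology, through the following lemma. Its proof is a standard argument with Betti coordinates.

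\begin{lemma}\label{betti}
Let $U$ be a smooth connected curve over $\CC$, and let $\E \to U$ be an elliptic scheme with a section $Q$. Suppose that $Q_b$ has finite order for one point $b \in U(\CC)$ and infinite order for another. Then the points $b$ for which $Q_b$ generates a dense subgroup of $\E_b(\CC)$ are dense in $U(\CC)$ in the analytic topology.
\end{lemma}
\begin{proof}
On a small disc $D \subset U(\CC)$, there are holomorphic functions $\omega$ and $z$ such that $\E_b(\CC) \cong \CC/(\Z+\Z\omega(b))$, with $Q_b$ corresponding to $z(b)$. Write $z = \beta_1+\beta_2\omega$, where $\beta = (\beta_1,\beta_2)\colon D \to \R^2$ is continuous.

Consider the set of points of $U(\CC)$ near which $\beta$ is constant. It does not depend on the choices made, it is open, and it is closed by the identity theorem. If it were all of $U(\CC)$, then the order of $Q_b$ would be independent of $b$. Hence it is empty. The fiber of $\beta$ above $(c_1,c_2)$ is the zero set of the holomorphic function $z-c_1-c_2\omega$, so all fibers of $\beta$ are countable.

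Suppose that $\beta$ maps a disc $D' \subset D$ into a line. Then $\beta(D')$ is an interval with more than one point, and the fiber above an interior point of this interval disconnects $D'$. This is impossible, since the complement of a countable set in a disc is connected. Thus the inverse image under $\beta$ of any line is closed and nowhere dense. By Baire's theorem, the numbers $1,\beta_1(b),\beta_2(b)$ are linearly independent over $\Q$ for a dense set of points $b \in D$. For these $b$, the multiples of $Q_b$ are dense by Kronecker's theorem.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{sections}]
Let $\alpha$ be the class of $S$, and choose the coordinate $t$ such that $\infty$ is not a pole of $\alpha$. Over $\kbar(B)$, the poles of $\alpha$ have total degree at most $8$. After adding linear factors if necessary, we obtain a separable monic polynomial $P \in \kbar(B)[t]$ of degree $8$ that vanishes at all of them. By Tsen's theorem we have $\Br \kbar(B)=0$, so Lemma \ref{faddeev} applies over $\kbar(B)$. It gives an element $\delta$ of square norm with $\alpha = \alpha_{P,\delta}$. Let $R=R_\phi$ and $b_1,b_2$ be as in Proposition \ref{exists}.

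There is a finite extension $\ell$ of $k$ such that $P$, $\delta$, $\phi$, and a square root of the norm of $\delta$ are defined over $\ell(B)$, and such that $b_1,b_2 \in B(\ell)$. Since the Brauer group commutes with filtered unions of fields, we may enlarge $\ell$ so that the equality $\alpha = \alpha_{P,\delta}$ holds in $\Br \ell(B)(t)$. All hypotheses of Corollary \ref{criterion} are then satisfied over $F=\ell(B)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ruled}]
By Tsen's theorem, after a finite extension of $k$ the generic fiber of $Z \to B$ is isomorphic to $\P^1$. The generic fiber $S$ of $X \to B$ is then a conic bundle over $\P^1$. Its poles over $\kbar(B)$ correspond to the components of $\Delta$ that dominate $B$, so their total degree is $\Delta \cdot L \leq 8$. Choose $\ell$ and $R$ as in the proof of Theorem \ref{sections}. The hypotheses of Corollary \ref{criterion} remain valid when $\ell$ is enlarged. As $B$ has genus at most $1$, we may therefore assume that $B(\ell)$ is infinite.

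Every point of $S(\ell(B))$ defines a rational section of $X_\ell \to B_\ell$, whose image lies in the Zariski closure of $X(\ell)$. Since $S(\ell(B))$ is dense in $S$, the union of these images is dense in $X_\ell$. This proves~(1).

For (2), we also arrange that $\ell$ contains $\sqrt{-1}$, and we fix an embedding of $\ell$ in $\CC$. Its image is dense. We identify $B_\ell$ with $\P^1$, with coordinate $s$. There is a nonempty open subset $W$ of $Z_\ell$, which we identify with an open subset of the affine $(s,t)$-plane, over which $X_\ell$ restricts to a smooth family of conics $X_W \to W$. Let $\Sigma \subset W(\ell)$ be the set of points whose fiber has an $\ell$-point. We claim that $\Sigma$ is dense in $\CC^2$.

By Corollary \ref{criterion}, there is a cofinite set $N \subset \Z$ such that for each $n \in N$ the graph of $\tau_n \in \ell(s)$ meets $W$ and lifts to a rational section of $X_\ell \to B_\ell$. For such $n$, we have $(b,\tau_n(b)) \in \Sigma$ for all but finitely many $b \in \ell$. Hence the closure $\overline{\Sigma}$ of $\Sigma$ in $\CC^2$ contains the complex points of the graph of $\tau_n$.

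Let $U \subset B_\ell$ be the open set on which the coefficients of $R$ are regular and its discriminant does not vanish. The curve $E_R$ extends to an elliptic scheme $\E \to U$. The set $U$ contains $b_1$ and $b_2$, so Lemma \ref{betti} applies. It gives a dense set of $b \in \CC$ for which the multiples of $Q_b$ are dense in $\E_b(\CC)$. These multiples remain dense when we restrict to $n \in N$. For such $b$, the finite values among the $\tau_n(b)$ with $n \in N$ are therefore dense in $\CC$, so $\overline{\Sigma}$ contains $\{b\} \times \CC$. This proves the claim.

The fiber above a point of $\Sigma$ is isomorphic to $\P^1_\ell$, so its $\ell$-points are dense in its complex points. As the map $X_W(\CC) \to W(\CC)$ is open, it follows that $X_W(\ell)$ is dense in $X_W(\CC)$, and hence in $X(\CC)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Write $\alpha = (\lambda,\mu)$ with $\lambda,\mu \in k(\P^2)^*$, and let $D$ be the union of the supports of the divisors of $\lambda$ and $\mu$. Then $D$ contains $\Delta$. If $\Delta$ is nonempty, let $p$ be a point of $\Delta$ at which $D$ is smooth. Otherwise, let $p$ be any point outside $D$. After a finite extension, we may assume that $p$ is defined over $k$. Let $Z$ be the blow-up of $\P^2$ at $p$, ruled by the lines through $p$.

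We claim that, over $\kbar$, the class $\alpha$ has no residue along the exceptional curve. This is clear if $p \notin D$. Otherwise, let $x$ be a local equation for $D$ at $p$, and write $\lambda = \lambda_0x^i$ and $\mu = \mu_0x^j$, where $\lambda_0$ and $\mu_0$ are units at $p$. The function $x$ has valuation $1$ along the exceptional curve, so the residue is the class of the constant $(-1)^{ij}\lambda_0(p)^j\mu_0(p)^{-i}$, which is a square in $\kbar$.

It follows that $X$ is birational to a conic bundle over $Z$ whose discriminant is the strict transform of $\Delta$. This curve is empty or has degree $\deg \Delta -1 \leq 8$ on the rulings. Both conclusions are birational invariants, so they follow from Theorem \ref{ruled}.
\end{proof}

\begin{example}\label{ex:quartic}
Set $(d_0,d_1,d_2) = (2,1,1)$, and let $(a_{ij})$ be a symmetric $3\times 3$ matrix over $k[s,t]$ with nonzero determinant and with $\deg_t a_{ij} \leq d_i+d_j$. The degrees in $s$ are arbitrary. After homogenizing with respect to $t$, the determinant is a binary form of degree $8$ over $k(s)$ that vanishes at every pole. By Theorem \ref{ruled}, the rational points are potentially dense on the threefold with generic fiber
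$$
\sum_{i,j=0}^2 a_{ij}(s,t)\,x_ix_j=0 .
$$
For a general such matrix, this threefold is birational to a one-parameter family of quartic surfaces with a double line (see \cite[Section~3]{CGM}).
\end{example}

\begin{example}\label{ex:rigid}
Let $\Delta$ be a smooth curve of bidegree $(8,d)$ on $Z = \P^1\times \P^1$ over $\overline{\Q}$, with $d \geq 8$. Every connected \'etale double cover of $\Delta$ arises from a standard conic bundle $X \to Z$ with discriminant $\Delta$. Since $4K_Z+\Delta$ is linearly equivalent to an effective divisor, Sarkisov's theorem shows that $X$ is birationally rigid, in the sense that it has only one conic bundle structure up to fiberwise birational equivalence (see \cite{sarkisov,prokhorov} for both facts). By Theorem \ref{ruled}, every one of these threefolds has a model over a number field $\ell$ for which $X(\ell)$ is dense in $X(\CC)$.
\end{example}

\end{document}
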